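# BIFRACTAL TRANSVERSE FLUCTUATIONS OF A MOVING LINE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A line drifting through a random medium obeys the coupled KPZ equations of Ertaş and Kardar. We study the two axes of their phase diagram, where one component drives the other without feedback. For a passive transverse component, the roughness exponent has been put at 3/4 by a one-loop calculation and at 1/2 by later simulations. At the fixed point of this axis we determine all structure functions rigorously, up to constant factors. The moment of order $p$ has spatial exponent $\min(3p/4,1)$, so both values occur. A stationary state exists, but its increments have infinite variance. On the other axis we prove an exponent inequality that excludes KPZ scaling for one sign of the coupling.

## I. ROUGHNESS OF A MOVING LINE

A driven flux line or polymer fluctuates both along and across its direction of motion. At long wavelengths the two displacements satisfy [1,2]

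$$
\begin{aligned}
\partial_t r_\parallel&=K_\parallel\partial_x^2r_\parallel+\tfrac{\lambda_\parallel}{2}(\partial_xr_\parallel)^2+\tfrac{\lambda_\times}{2}(\partial_xr_\perp)^2+f_\parallel,\\
\partial_t r_\perp&=K_\perp\partial_x^2r_\perp+\lambda_\perp\,\partial_xr_\parallel\,\partial_xr_\perp+f_\perp,
\end{aligned}\tag{1}
$$

with independent white noises of strengths $2T_\parallel$ and $2T_\perp$. Along the fluctuation–dissipation line both roughness exponents are 1/2 [2,3]. Other parameters have been explored mainly by renormalization group (RG) and simulation, recently by Roy et al. [4].

For $\lambda_\times=0$ and $\lambda_\perp/\lambda_\parallel>0$, Kardar and Ertaş [1] obtained $\zeta_\perp=3/4$ at one loop and measured 0.72. Drossel and Kardar [5] noted that the one-loop flow ends at $\lambda_\perp=\lambda_\parallel$, $K_\perp=K_\parallel$, and that Galilean invariance does not fix $\zeta_\perp$ there. From simulated pair correlations of advected particles they inferred 1/2. We settle the question at this fixed point.

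Write $\lambda$ and $K$ for the common values. Measure $x$ in units of $x_0=4K^3/\lambda^2T_\parallel$ and $t$ in units of $x_0^2/2K$. With $h=\lambda r_\parallel/2K$ and $r=r_\perp\sqrt{K/x_0T_\perp}$, Eqs. (1) become

$$
\partial_th=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi,\qquad
\partial_tr=\tfrac12\partial_x^2r+\partial_xh\,\partial_xr+\eta,\tag{2}
$$

with unit white noises. On the infinite line, start $h$ in its steady state, a two-sided Brownian motion, and start $r$ at zero. Define

$$S_p(x,t)=\langle|r(x,t)-r(0,t)|^p\rangle .$$

The symbol $\asymp$ means that the ratio lies between positive constants depending only on $p$.

**Theorem 1.** *Let $p>0$, $x\ge1$, and let $t$ exceed an absolute constant.*

**1.** *If $x\ge t^{2/3}$, then $S_p\asymp t^{p/2}$. If $x\le t^{2/3}$, then*

$$
S_p(x,t)\asymp
\begin{cases}
x^{3p/4},&p<4/3,\\
x\,\ln(e\,t^{2/3}/x),&p=4/3,\\
x\,t^{p/2-2/3},&p>4/3.
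\end{cases}\tag{3}
$$

**2.** *As $t\to\infty$ the increments converge in law to a stationary state, in which*

$$
{\rm Prob}\big(|r(x)-r(0)|>u\big)\asymp x\,u^{-4/3}\qquad(u\ge x^{3/4}).\tag{4}
$$

**3.** *For every $t>0$, $\ t/6\le\langle r(0,t)^2\rangle\le t/6+\sqrt{t/2}$.*

Thus $z_\perp=3/2$, and typical increments have $\zeta_\perp=3/4$ exactly. The mean square increment, however, is of order $x\,t^{1/3}$. It has local exponent 1/2 and never saturates, so the stationary scaling form assumed in Ref. [1] fails here. In the original units, $\langle r_\perp^2\rangle\simeq\lambda^2T_\parallel T_\perp t/12K^3$.

A scaling argument explains these results. The field $r$ sums the noise $\eta$ along directed paths. Two paths starting a distance $x$ apart typically merge after a time $x^{3/2}$, which gives increments $x^{3/4}$. With probability of order $x\tau^{-2/3}$ they are still apart at time $\tau$, and these rare pairs dominate all moments above 4/3.

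Sections II–IV give the proof. Section V treats the other axis, where simulations [1] showed an unexplained dependence on the sign of $\lambda_\times$.

Several ideas are borrowed. The coalescence exponent is known for last passage percolation [6], and has been studied for solvable polymers [7], with a logarithmic loss in the inverse-gamma case. Trapping a free energy between two stationary solutions follows Ref. [8]. Localization of a single continuum polymer was proved by Das and Zhu [9]. Noise summed along coalescing Brownian paths was studied by Cannizzaro and Hairer [10], and bifractality is familiar from Burgers turbulence [11]. Theorem 1 requires more than coalescence: it needs $L^2$ control of the paths on the rare event that they stay apart, without logarithmic losses.

## II. THE RESPONSE FUNCTION AS A DIRECTED POLYMER

The fields $Z=e^h$ and $Y=Zr$ obey the linear Itô equations

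$$
\partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad \partial_tY=\tfrac12\partial_x^2Y+Y\xi+Z\eta .
$$

For noise that is smooth in $x$, these are equivalent to Eqs. (2) up to a constant velocity. For white noise they define the solution, as usual.

Put the observation time at zero, let $h$ be stationary throughout the past, and call $\tau=-t$ the *depth*. Write $H_\tau(y)=h(y,-\tau)$. Let $Z_{\sigma,\tau}(a,b)$ be the propagator of the first equation between the point $a$ at depth $\sigma$ and the point $b$ at depth $\tau>\sigma$. The kernels

$$
p_{\sigma,\tau}(a,b)=Z_{\sigma,\tau}(a,b)\,e^{H_\tau(b)-H_\sigma(a)},\qquad \rho_x^\tau=p_{0,\tau}(x,\cdot),
$$

are the transition densities of a Markov path, the polymer. The increments of $H_\tau$ are Brownian and independent of the noise at smaller depths.

By Duhamel's formula, $r(x)$ after an evolution of duration $t$ is the integral of $\rho_x^\tau(y)\,\eta(y,-\tau)$ over $y$ and $0<\tau<t$. Given $h$, the increment of $r$ is therefore a centered Gaussian with variance

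$$
Q(x,t)=\int_0^t\|\rho_x^\tau-\rho_0^\tau\|_2^2\,d\tau,\qquad\text{so that}\qquad S_p=c_p\langle Q^{p/2}\rangle.\tag{5}
$$

We use four published results.

**1. Propagator** [12]. $Z(a,b)$ is positive, continuous, and satisfies the Chapman–Kolmogorov identity. Disjoint time slabs are independent. Its law is invariant under translation, reflection, and exchange of the two ends. With $G$ the heat kernel, $Z(a,b)/G(a-b)$ is invariant in law under the shear $a\to a+c$, and its moments are bounded for bounded durations. It is *strictly totally positive*: $\det Z(a_i,b_j)>0$ for increasing sequences $a_i$ and $b_j$.

**2. Steady states** [13,14]. Brownian motion with any drift is invariant for the KPZ equation, up to an additive constant. Let $Y^\pm$ be independent Brownian motions with drifts $\pm\theta$, $\theta>0$, and set

$$
B^-=Y^-,\qquad B^+=Y^-+\ln\frac{J(y)}{J(0)},\qquad J(y)=\int_{-\infty}^ye^{Y^+-Y^-}.\tag{6}
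$$

Then $B^\pm$ are Brownian motions with drifts $\pm\theta$, and their joint law is invariant when both evolve in the same noise. By Eq. (6), the increments of $B^+$ to the left of a point are independent of those of $B^-$ to its right.

**3. Tails** [15]. For Brownian initial data with $h(0,0)=0$, and for $t\ge t_0>0$,

$${\rm Prob}(|h(0,t)+t/24|>ut^{1/3})\le Ce^{-cu^{3/2}},$$

with constants depending only on $t_0$.

**4. Dufresne's identity** [16]. If $X$ is a Brownian motion with variance 2 per unit length, drift $-\mu$, and $X(0)=0$, then $1/\int_0^\infty e^X$ has the Gamma distribution of shape $\mu$.

Shear invariance gives a useful identity. If $Z$ has duration $d$ and $B$ is an independent driftless Brownian motion, then

$$
\ln\int Z(0,y)e^{B(y)+\theta y}dy\ \overset{\rm law}{=}\ \tfrac12\theta^2d+h(\theta d,d).\tag{7}
$$

*Proof of part 3 of Theorem 1.* Stationarity makes $\langle h(0,t)\rangle$ linear in $t$, so it equals $-t/24$ by the tail bound. Replace $\xi$ by $\xi+\alpha\eta$, and the initial profile $B$ by $B+\alpha B'$, with $B'$ an independent copy. The new height has the law of $h(vx,v^2t)$ with $v=1+\alpha^2$. Its mean is $-(1+\alpha^2)^2t/24$.

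The new partition function $Z_\alpha$ is smooth in $\alpha$ in every $L^k$ by its chaos expansion, and it has locally bounded negative moments by the tail bound. We may thus expand its logarithm. The first-order coefficient of $Z_\alpha/Z_0$ is $r+\int\rho_0^tB'$. The second-order coefficient has conditional mean $\frac12\int\rho_0^t|y|$. The covariance of $B'$ is $(|y|+|y'|-|y-y'|)/2$, so comparing terms of order $\alpha^2$ gives

$$
\langle r(0,t)^2\rangle=\frac t6+\frac12\Big\langle\iint|y-y'|\,\rho_0^t(y)\rho_0^t(y')\,dy\,dy'\Big\rangle .
$$

By Eq. (7), $\langle\ln\int\rho_0^te^{\theta y}\rangle=\theta^2t/2$. Add the versions for $\pm\theta$, divide by $\theta^2$, and let $\theta\to0$. Fatou's lemma shows that the variance of $\rho_0^t$ has mean at most $t$. The double integral therefore has mean at most $\sqrt{2t}$. ∎

## III. LOCALIZATION OF THE RESPONSE

Fix a time scale $s\ge s_0$, with $s_0$ a large constant, and a parameter $R\ge1$. Set

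$$
L=s^{2/3},\qquad \omega=Rs^{-1/3},\qquad \theta=200\,\omega,\qquad \epsilon=2e^{-R^2s^{1/3}}.
$$

We take $s_0$ so large that $L\sqrt\epsilon\le1$ and $\epsilon\le1/10$. An event is *likely* if it fails with probability at most $Ce^{-cR}$, uniformly in $s$ and $R$. Every propagator in this section has a duration $d\in[s/8,2s]$.

**Lemma 1 (wandering).** *Let $B$ be a Brownian motion with drift $\beta$, independent of $Z$. The probability densities $\nu_a(y)\propto Z(a,y)e^{B(y)}$ increase stochastically with $a$. For fixed $a$, and $y_0=a+\beta d$, it is likely that*

$$
\int_{|y-y_0|>3RL}\nu_a(y)\,e^{\omega(|y-y_0|-3RL)}dy\le\epsilon .
$$

*Proof.* Monotonicity follows from total positivity of order two. By translation and shear we may take $a=\beta=0$. Apply Eq. (7) with slopes $0$ and $\pm\omega$. We have $\omega^2d/2\le R^2s^{1/3}$, and $h(\pm\omega d,d)-h(0,d)$ is Gaussian with variance at most $2RL$. Together with the tail bound, this makes it likely that $\int\nu_0e^{\pm\omega y}\le e^{2R^2s^{1/3}}$. Finally, $3RL\omega=3R^2s^{1/3}$. ∎

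By monotonicity, applying the lemma at the two ends of an interval controls all starting points inside it.

**Lemma 2 (comparison).** *There is a pair $B^\pm$ with the law (6), built from $Z$ and independent auxiliary data, for which the following is likely. For all $|a|\le10RL$ and $y<y'$,*

$$
\begin{aligned}
Z(a,y')/Z(a,y)&\ge(1-\epsilon)\,e^{B^-(y')-B^-(y)}&&\text{if } y'\le10RL,\\
Z(a,y)/Z(a,y')&\ge(1-\epsilon)\,e^{B^+(y)-B^+(y')}&&\text{if } y\ge-10RL.
\end{aligned}
$$

*Proof.* Take an independent pair $W^\pm$ with the law (6), and set $e^{B^\pm(y)}\propto\int Z(b,y)e^{W^\pm(b)}db$. By invariance, $B^\pm$ also has the law (6). For $b\le a$, total positivity gives

$$Z(a,y')Z(b,y)\ge Z(a,y)Z(b,y').$$

Multiply by $e^{W^-(b)}$ and integrate over $b\le a$. This gives the first inequality, with $1-\epsilon$ replaced by the mass on $b\le a$ of the density proportional to $Z(b,y')e^{W^-(b)}$.

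That mass is smallest at $y'=10RL$ and $a=-10RL$. Since $\theta d\ge25RL$, Lemma 1 makes it likely to be at least $1-\epsilon$. The second inequality is symmetric. ∎

We need two kinds of probability densities in $y$:

$$
{\rm (I)}\quad\pi_a(y)\propto Z(a,y)e^{B(y)},\qquad\qquad{\rm (II)}\quad\pi_{a,b}(y)\propto Z(a,y)Z'(y,b).
$$

Here $B$ is a driftless Brownian motion, and $B$ and $Z'$ are independent of $Z$. Each kernel $p_{\sigma,\tau}(a,\cdot)$ is of type I. The position of the polymer, given its positions at a smaller and a larger depth, is of type II.

**Lemma 3 (envelope).** *Let $\mu=\theta$ in case I and $\mu=2\theta$ in case II. There are processes $\gamma_\pm(y)$, independent Gamma variables of shape $\mu$ at each $y$, for which the following is likely. For all $|a|,|b|\le10RL$,*

$$
\pi(y)\le3\gamma_-(y)\quad(y\le9RL),\qquad \pi(y)\le3\gamma_+(y)\quad(y\ge-9RL).
$$

*Proof.* Apply Lemma 2 to $Z$, and in case II also to $Z'$. Let $X^\pm=B^\pm+B$ in case I, and $X^\pm=B^\pm+B'^\pm$ in case II. These Brownian motions have variance 2 and drifts $\pm\mu$. Define

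$$
\frac1{\gamma_-(y)}=\int_y^\infty e^{X^-(y')-X^-(y)}dy',\qquad
\frac1{\gamma_+(y)}=\int_{-\infty}^y e^{X^+(y')-X^+(y)}dy'.
$$

Their laws follow from Dufresne's identity, and their independence from Eq. (6). Lemma 2 and the normalization of $\pi$ give

$$
1\ge(1-\epsilon)^2\,\pi(y)\int_y^{10RL}e^{X^-(y')-X^-(y)}dy' .
$$

For $y\le9RL$ the last integral is at least $1/2\gamma_-(y)$, provided that

$$
e^{X^-(10RL)-X^-(9RL)}\,\gamma_-(9RL)/\gamma_-(10RL)\le\tfrac12 .
$$

Put $m=\mu RL$. This condition holds unless the increment of $X^-$ exceeds $-m/2$, or $\gamma_-(10RL)<e^{-m/8}$, or $\gamma_-(9RL)>\frac12e^{m/8}$. These events have probabilities at most $e^{-\mu m/16}$, $2e^{-\mu m/8}$ and $2\mu e^{-m/8}$, so the condition is likely. The other bound is symmetric. ∎

For fixed $k\ge1/4$, a Gamma variable satisfies $\langle\gamma^k\rangle\le C_k\,\mu(1+\mu)^k$. The envelope ${\cal E}=3\min(\gamma_+,\gamma_-)$ is at most $3\sqrt{\gamma_+\gamma_-}$, and $\mu^2\le CR^2/L$. Hence

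$$
\langle{\cal E}(y)^k\rangle\le C_kR^{k+2}/L\qquad(k\ge1/2).\tag{8}
$$

The power of $L$ is the same for every $k$, and the envelope serves all starting points at once.

**Lemma 4 (overlap).** *In case I, every moment of $\sup_{|a|\le L}\|\pi_a\|_2^2$ is bounded uniformly in $s$ and $d$.*

*Proof.* Let $w(y)=e^{\omega(|y|-4RL)_+}$. By Lemma 1, it is likely that $\int\pi_aw\le2$ for all $|a|\le L$. For $u>0$ and $k\ge2$,

$$
\pi^2\le uw\pi+(uw)^{1-k}\pi^{k+1},
$$

as one sees by considering $\pi\le uw$ and $\pi>uw$ separately.

In the last term, bound $\pi$ by ${\cal E}$ on $|y|\le9RL$, and by $3\gamma_\pm$ on $\pm y>9RL$. On a likely event the supremum is then at most $2u+u^{1-k}I$, for a random variable $I$. The inner region contributes at most $C_kR^{k+4}$ to $\langle I\rangle$, by Eq. (8). The outer region contributes at most $C_k\mu(1+\mu)^{k+1}/\omega\le C_kR^{k+1}$.

The supremum therefore exceeds $3u$ with probability at most $Ce^{-cR}+C_kR^{k+4}u^{-k}$. Choose $R=\ln^2u$, and note that $k$ is arbitrary. ∎

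Depths $\tau\le s_0$ are simpler. Normalize $H_{s_0}(0)=0$. In every $L^k$, the factors $Z_{0,\tau}(0,y)$, $e^{H_\tau(y)}$ and $e^{-H_0(0)}$ have norms at most $CG_\tau(y)$, $Ce^{C|y|}$ and $C$. Also $G_\tau(y)^2e^{C|y|}$ is integrable over $y$ and $\tau\le s_0$. With Lemma 4 and the Hölder and Minkowski inequalities, this gives, for every $x$ and $q>0$,

$$
\langle Q(x,t)^q\rangle\le C_q\,t^q\qquad(t\ge s_0).\tag{9}
$$

## IV. COALESCENCE AND THE STRUCTURE FUNCTIONS

The contribution of one time scale to $Q$ is

$$
U(a,a')^2=\int_s^{2s}\|\rho_a^\tau-\rho_{a'}^\tau\|_2^2\,d\tau .
$$

We shall prove that, for $s\ge s_0$,

$$
\langle U(0,x)^p\rangle\le C_p\,s^{p/2}\,x/L\qquad(p\ge1,\ 1\le x\le L),\tag{10}
$$

$$
{\rm Prob}\big(U(0,x)^2\ge cs\big)\ge c\,\min(1,x/L)\qquad(x\ge1).\tag{11}
$$

In both cases we study a whole window of size $L$, and then use translation invariance.

**1. Upper bound.** Let $n=\lfloor L/x\rfloor$ and $x_j=jx$ for $0\le j\le n$. Set

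$$
N=\sum_{j<n}\int\big|\rho_{x_j}^{s/2}-\rho_{x_{j+1}}^{s/2}\big|\,(1+|y|/L)\,dy,
$$

and let $N_0$ be the same sum without the weight $1+|y|/L$. We first show that $\langle N^{3/2}\rangle\le C$.

*The function $a\mapsto\rho_a^\tau(y)$ is unimodal.* Take $a_1<a_2<a_3$, and write $\rho_i$ and $F_i$ for the three densities and distribution functions at $y$. Integrate the $3\times3$ determinant of $\rho_{a_i}^\tau(y_j)$ over $y_1<y_2=y<y_3$. Total positivity gives

$$
(F_1-F_2)(\rho_2-\rho_3)+(F_2-F_3)(\rho_2-\rho_1)\ge0 .
$$

Since $F_1>F_2>F_3$, the value $\rho_2$ cannot be smaller than both $\rho_1$ and $\rho_3$.

The variation of a nonnegative unimodal sequence is at most twice its maximum. Markov kernels contract $L^1$ distances. Consequently

$$
N_0\le2\int\max_j\rho_{x_j}^\tau(y)\,dy\qquad(\tau\le s/2).\tag{12}
$$

By Lemma 1, it is likely that $\int_{|y|>4RL}\rho_{x_j}^\tau w\le2\epsilon$ for all $j$, at each of the depths $s/8$, $s/4$, $3s/8$ and $s/2$. Since $n\epsilon\le1$ and $1+|y|/L\le(1+4R)w$, this implies $N\le5R(N_0+4)$.

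Use Eq. (12) at $\tau=s/8$, and condition on the positions of the polymer at depths $\tau\pm s/8$. Paths lying outside $[-4RL,4RL]$ at one of these three depths have total mass at most $6\epsilon$ for each $j$. The others are controlled by a type II envelope ${\cal E}_1$. Repeating this at $\tau=3s/8$, we find that it is likely that

$$
N_0\le24+2\min_{i=1,2}\int_{|y|\le9RL}{\cal E}_i(y)\,dy .
$$

The two envelopes come from disjoint slabs, and so are independent. Each integral has mean at most $CR^4$, by Eq. (8). Therefore

$$
{\rm Prob}(N>u)\le Ce^{-cR}+(CR^5/u)^2 .
$$

Taking $R=\ln^2u$ gives $\langle N^{3/2}\rangle\le C$. It is the second slab that removes the logarithmic loss.

Next let $m(a)^2=\int_s^{2s}\|p_{s/2,\tau}(a,\cdot)\|_2^2\,d\tau$. Apply Lemma 4 on each interval $[iL,(i+1)L]$ and sum over $i$. It follows that

$$
M=\sup_a\frac{m(a)}{\sqrt s\,(1+|a|/L)}
$$

has bounded moments of all orders. Write $U_j=U(x_j,x_{j+1})$. The Markov property at depth $s/2$ and Minkowski's inequality give $\sum_jU_j\le\sqrt s\,MN$.

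Lemma 4 also gives $\max_jU_j\le\sqrt s\,M'$, where $M'$ has bounded moments of all orders. The $U_j$ are identically distributed, so Hölder's inequality yields

$$
n\,\langle U(0,x)^p\rangle\le s^{p/2}\langle MM'^{\,p-1}N\rangle\le C_p\,s^{p/2}.
$$

This is Eq. (10).

**2. Lower bound.** We show that the polymer changes abruptly somewhere in the window. Fix $R$ so large that each likely event used below fails with probability at most $1/100$. Constants, including $s_0$, may now depend on $R$.

Work at depth $2s$, with $Z=Z_{0,2s}$ and $B=H_{2s}$. Let $A=\lceil4RL\rceil$. For a small $\delta>0$, let $P_+(a)$ and $P_-(a)$ be the masses of $\rho_a^{2s}$ on $[\delta L,8RL]$ and $[-8RL,-\delta L]$. Set $\Lambda=\ln(P_+/P_-)$.

By Eq. (8), the integral of the envelope over $[-\delta L,\delta L]$ has mean at most $C\delta$. Using also Lemmas 1 and 3, we can fix $\delta$ so that, with probability at least $9/10$,

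$$
P_+(a)+P_-(a)\ge\tfrac12\quad(|a|\le A),\qquad\Lambda(-A)<0<\Lambda(A).\tag{13}
$$

Write $\Lambda(a)=\Lambda_0(a)+g$, where $g=B(\delta L)-B(-\delta L)$. The function $\Lambda_0$ depends only on $Z$ and on the increments of $B$ outside $[-\delta L,\delta L]$. It is therefore independent of $g$, and it is increasing by total positivity. Put $\Delta_i=\Lambda_0(i+1)-\Lambda_0(i)$ for integers $-A\le i<A$.

Lemma 2, with the two ends exchanged, makes it likely that for all these $i$

$$
\Delta_i\le(B^+-B^-)(i+1)-(B^+-B^-)(i)+4\epsilon .
$$

By Eq. (6), this increment of $B^+-B^-$ has the law of

$$
\ln\frac{J(1)}{J(0)}\le\frac1{J(0)}\int_0^1e^{Y^+-Y^-}.
$$

The two factors on the right are independent, and $1/J(0)$ is Gamma of shape $2\theta$. The square root of the increment thus has mean at most $C\theta\le CL^{-1/2}$. By Markov's inequality, with probability at least $9/10$,

$$
\sum_i\Delta_i^{1/2}\le CL^{1/2}.\tag{14}
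$$

Condition on a function $\Lambda_0$ satisfying Eq. (14). The density of $g$ is at most $(\delta L)^{-1/2}$. The probability that $\Lambda$ crosses zero in a cell with $\Delta_i\le\alpha$ is then at most

$$
(\delta L)^{-1/2}\sum_{\Delta_i\le\alpha}\Delta_i\le C(\alpha/\delta)^{1/2}.
$$

Fix $\alpha\le1$ so that this is at most $1/10$. With probability at least $7/10$, Eq. (13) holds and some $i$ satisfies $\Lambda(i)\le0\le\Lambda(i+1)$ and $\Delta_i>\alpha$.

For this $i$, both $P_-(i)$ and $P_+(i+1)$ are at least $1/4$. Let $D$ be the total variation distance between $\rho_i^{2s}$ and $\rho_{i+1}^{2s}$. If $D\le1/8$, then $\Delta_i\le-2\ln(1-4D)\le16D$. In either case $D\ge\alpha/16$.

The likelihood ratio is monotone, so $D$ is the largest difference of the two distribution functions. Stochastic ordering and $L^1$ contraction now give

$$
\int(\rho_a^\tau-\rho_{a'}^\tau)_+\ge\alpha/16\qquad(a\le i,\ \ a'\ge i+1,\ \ \tau\le2s).\tag{15}
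$$

It remains to pass from $L^1$ to $L^2$. Call $\tau\in[s,2s]$ *good* if, for all $|a|\le6RL$,

$$
\int_{|y|>9RL}\rho_a^\tau\le2\epsilon,\qquad\int_{|y|\le9RL}(\rho_a^\tau)^{1/2}\le C_1 .
$$

For large $C_1$, Lemmas 1 and 3 and Eq. (8) show that each $\tau$ is good with probability at least $19/20$. Hence, with probability at least $9/10$, the good depths have measure at least $s/2$.

For good $\tau$ and $|a|\le6RL$, let $f$ be the integrand of Eq. (15) restricted to $|y|\le9RL$. Then $f\le\rho_a^\tau$, and $\int f\ge\alpha/32$ for large $s$. By Hölder's inequality,

$$
\int f^2\ge\Big(\int f\Big)^3\Big/\Big(\int f^{1/2}\Big)^2\ge c .
$$

Let $k=\lfloor\min(x,L)\rfloor$. With probability at least $1/2$, we have shown that $U(a,a+x)^2\ge cs$ for each of the $k$ integers $a\in[i+1-k,\,i]$. These integers lie in $[-6RL,6RL]$. Taking the mean number of such integers gives

$$13RL\ {\rm Prob}(U(0,x)^2\ge cs)\ge k/2 .$$

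This is Eq. (11).

**3. Summation over scales.** Let $s_*=\max(s_0,x^{3/2})$. Use Eq. (9) below $s_*$, and sum Eq. (10) over dyadic scales above it by Minkowski's inequality. For $v\ge s_*$,

$$
\langle Q(x,v)^q\rangle\le C_q\,x\,v^{q-2/3}\quad(q>2/3),\qquad
\big\langle[Q(x,\infty)-Q(x,v)]^{1/2}\big\rangle\le Cx\,v^{-1/6}.\tag{16}
$$

Markov's inequality applied to these two bounds, with $q=1$ in the first, gives

$$
{\rm Prob}(Q(x,\infty)>v)\le C\min(1,xv^{-2/3})\qquad(v>0).\tag{17}
$$

In the other direction, Eq. (11) gives, for $2s_0\le t\le\infty$,

$$
{\rm Prob}(Q(x,t)>v)\ge c\min(1,xv^{-2/3})\qquad(0<v\le c't).\tag{18}
$$

Set $q=p/2$ and use $\langle Q^q\rangle=q\int v^{q-1}{\rm Prob}(Q>v)\,dv$. Equation (18) gives every lower bound in part 1 of Theorem 1. The upper bounds are obtained as follows.

- For $x\ge t^{2/3}$, use Eq. (9).
- For $q<2/3$, use Eq. (17).
- For $q>2/3$, use Eq. (16).
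- For $q=2/3$, use Eq. (17) when $v\le t$, and ${\rm Prob}(Q>v)\le Cxt^{1/3}/v$ when $v>t$.

By Eq. (17), $Q(x,\infty)$ is almost surely finite for $x\ge1$. The triangle inequality extends this to every $x$. The noise integrals for the increments thus converge when extended to all depths, and they define a stationary solution. Averaging Eqs. (17) and (18) over the Gaussian factor in Eq. (5) gives Eq. (4). This completes the proof of Theorem 1. ∎

## V. LONGITUDINAL ROUGHNESS AT $\lambda_\perp=0$

On the other axis, $r_\perp$ diffuses freely and its squared slope forces the longitudinal motion. Here we allow arbitrary positive stiffnesses and noise strengths. We smooth both noises in $x$ with a fixed, smooth, compactly supported probability density, and start from a straight line.

After rescaling, and up to a constant,

$$
h(0,t)=\ln{\rm E}\exp\int_0^t\big(g\,v^2+\xi\big)(X_\tau,t-\tau)\,d\tau .
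$$

The expectation is over a Brownian path $X$ from the origin. The field $v=\partial_xr_\perp$ is Gaussian, and $g$ has the sign of $\lambda_\parallel\lambda_\times$.

The noise-averaged density of $X_\tau$ under the polymer measure is the mean linear response of $h(0,t)$. Define its width $\ell(t)$ as the smallest $\ell$ such that $[-\ell,\ell]$ carries half of the response, averaged over $0\le\tau\le t/2$.

**Theorem 2.** *If $\lambda_\perp=0$ and $\lambda_\parallel\lambda_\times>0$, then for large $t$*

$$
{\rm Var}\,h(0,t)\ge\frac{c\,t^{3/2}}{\ell(t)+\sqrt t}.
$$

*Proof.* We may assume that the variance is finite. Project the unsmoothed transverse noise on the normalized indicators of the boxes $[j\sqrt t,(j+1)\sqrt t)\times[0,t/4]$. The coefficients $n_j$ are independent standard Gaussians.

Let $\psi_j=\partial v/\partial n_j$, which is a bounded deterministic function. Consider points of $I_j=[(j+2)\sqrt t,(j+3)\sqrt t)$ at times in $[t/2,t]$. Seen from the $j$th box, the derivative of the heat kernel there has a fixed sign and size at least $c/t$. The box has area $t^{3/2}/4$ and its normalized indicator has height $2t^{-3/4}$. Hence $\psi_j^2\ge ct^{-1/2}$ at these points.

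Differentiating twice, with averages taken in the polymer measure,

$$
\frac{\partial^2h}{\partial n_j^2}=2g\,{\rm E}_{\rm pol}\!\int\psi_j^2\,d\tau+4g^2\,{\rm Var}_{\rm pol}\!\int v\psi_j\,d\tau .
$$

Both terms are nonnegative. As a function of $n_j$, $h$ is convex and grows at most quadratically, so Gaussian integration by parts applies:

$$
\langle h\,(n_j^2-1)\rangle=\Big\langle\frac{\partial^2h}{\partial n_j^2}\Big\rangle\ge c\,t^{-1/2}w_j .
$$

Here $w_j$ is the mean time spent by the polymer in $I_j$ during $0\le\tau\le t/2$.

The variables $(n_j^2-1)/\sqrt2$ are centered and orthonormal, so Bessel's inequality gives ${\rm Var}\,h\ge ct^{-1}\sum_jw_j^2$. At most $2\ell/\sqrt t+2$ of the intervals meet $[-\ell,\ell]$, and their $w_j$ sum to at least $t/4$. The Cauchy–Schwarz inequality finishes the proof. ∎

The projection method is that of Wehr and Aizenman [17], applied here to quadratic functions of the noise. If ${\rm Var}\,h\sim t^{2\zeta_\parallel/z_\parallel}$ and $\ell\sim t^{1/z_\parallel}$ with $z_\parallel\le2$, Theorem 2 says that

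$$
4\zeta_\parallel+2\ge3z_\parallel .\tag{19}
$$

Equality would be the relation of Medina et al. [18] for Gaussian noise with temporal correlations decaying as $t^{-1/2}$.

The two axes can now be compared with the phase diagram of Ref. [1].

$\lambda_\times=0$: At the fixed point, $z_\perp=3/2$, and the order-$p$ roughness exponent is exactly $\min(3/4,1/p)$. At $x\sim t^{2/3}$ all moments show the value 3/4, consistent with the measured 0.72. At smaller separations the second moment shows 1/2, the value inferred in Ref. [5]. The RG predicts the same behavior for all $\lambda_\perp/\lambda_\parallel>0$ and all $K_\perp$. We have not proved that extension.

$\lambda_\perp=0$: The KPZ values $\zeta_\parallel=1/2$, $z_\parallel=3/2$ violate Eq. (19), and are excluded for every $\lambda_\parallel\lambda_\times>0$, however weak. This agrees with the stronger roughening simulated in Ref. [1] for that sign. For the opposite sign, the two terms in $\partial^2h/\partial n_j^2$ compete and the argument gives no bound. The exact exponents on this axis remain open.
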